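\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,times}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bdry}{\partial}
\newcommand{\uc}{\underline{c}}
\newcommand{\s}{\vskip.1in}
\newcommand{\n}{\noindent}
\newcommand{\be}{\begin{enumerate}}
\newcommand{\ee}{\end{enumerate}}

\begin{document}

\title[Lutz twists along pre-Lagrangian surfaces]{Lutz twists along
pre-Lagrangian surfaces and twisted coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{contact structure, Giroux torsion, Legendrian stabilization,
sutured Floer homology, twisted coefficients}

\begin{abstract}
We compute how the twisted contact invariant changes under full Lutz twists
along a pre-Lagrangian surface with conical boundary, of any genus and
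orientable or not. Along an orientable surface, one twist acts as the
difference of a positive and a negative stabilization. This extends the
formula of Ghiggini and Honda for a closed torus.
\end{abstract}

\maketitle

Let $(M,\xi)$ be a compact, oriented $3$-manifold with a cooriented contact
structure. Its boundary is either empty or convex, with outward contact
vector field $v$ and dividing set $\Gamma$. Let $S\subset M$ be a compact,
connected, properly embedded surface transverse to $\xi$, and let $\alpha$ be
a nowhere zero $1$-form on $S$ which defines the cooriented characteristic
foliation. A neighborhood of $S$ is fibered by Legendrian segments, along
which $\xi$ rotates. A {\em full Lutz twist along $S$} adds $2\pi$ to this
rotation (compare \cite{CGH}). We write $\xi_n$ for the result of $n$ twists.

We call $S$ {\em pre-Lagrangian} if $\alpha$ is closed. We say that $S$ has
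{\em conical boundary} if every component of $\bdry S$ meets $\Gamma$ and,
near $\bdry S$, the field $v$ is tangent to $S$, $d\alpha=0$, and
$\mathcal{L}_v\alpha=-\alpha$. The boundary may be empty. A pre-Lagrangian
torus which is transverse to a Legendrian link cuts out a pre-Lagrangian
surface with conical boundary in the link exterior, and finite covers of such
exteriors give examples of every positive genus.

We denote by $\uc(\xi)$ the contact invariant in
$\underline{SFH}(-M,-\Gamma;\Z[H_2(M)])$, or in
$\underline{\widehat{HF}}(-M;\Z[H_2(M)])$ if $M$ is closed. It is defined up
to a unit $\pm e^A$, $A\in H_2(M)$. Our starting point is the main result of
\cite{GH}.

\begin{thm}[Ghiggini--Honda]\label{thm: GH}
If $M$ is closed and $\xi_1$ is obtained from $\xi$ by a full Lutz twist
along a pre-Lagrangian torus $T$, then
$\uc(\xi_1)=(e^{[T]}-1)\cdot\uc(\xi)$.
\end{thm}

Theorem~\ref{thm: GH} refines the vanishing of the untwisted invariant in the
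presence of Giroux torsion \cite{GHV}. Massot~\cite{Mas} and
Mathews~\cite{Mat1,Mat2} placed these results in the setting of
$S^1$-invariant contact structures, where they can be studied with the bypass
relation of Honda--Kazez--Mati\'c~\cite{HKM2}. Min and Varvarezos~\cite{MV}
showed that less than a full twist does not force vanishing. The results
closest to ours concern manifolds in which the torus has been destroyed by
surgery. Ghiggini and Van Horn-Morris~\cite{GV} combined
Theorem~\ref{thm: GH} with computations of Floer groups and cobordism maps to
find a binomial formula for the contact invariants of $-\Sigma(2,3,6n-1)$.
Cavallo and Matkovi\v{c}~\cite{CM} adapted their method to other Seifert
fibered surgeries on torus bundles.

In this paper we extend Theorem~\ref{thm: GH} to all pre-Lagrangian surfaces
with conical boundary. If $\bdry S\neq\emptyset$, then $S$ has no class in
$H_2(M)$ and the twist changes $\Gamma$, so the multiplier $e^{[T]}-1$ has to
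be replaced by a map between different groups. Near a component of $\bdry S$
which meets $\Gamma$ in $2k$ points, $M$ is the $k$-fold cyclic cover of the
exterior of a Legendrian arc. A coorientation of $S$ orients all these arcs.
Stabilize each of them $a$ times positively and $b$ times negatively. This
enlarges each exterior by a collar, and we attach the covers of these collars
to $M$. The result is a contact structure $\xi_{a,b}$ with the same dividing
set as $\xi_{a+b}$; see Section~\ref{section: surfaces}. Its invariant is
$\Phi_{a,b}(\uc(\xi))$, where $\Phi_{a,b}$ is the gluing map of the attached
collar. Our main result expresses $\uc(\xi_n)$ in these terms.

\begin{thm}\label{thm: main}
Let $S\subset(M,\xi)$ be a pre-Lagrangian surface with conical boundary, and
let $n\geq1$. For suitable representatives of the invariants, the following
hold.
\be
\item If $S$ is orientable of genus one, then
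$$\uc(\xi_n)=\sum_{a+b=n}(-1)^b\binom{n}{b}\,\uc(\xi_{a,b}).$$
\item If $S$ is orientable of genus at least two, then
$$\uc(\xi_n)=\uc(\xi_{n,0})-\uc(\xi_{0,n}).$$
\item If $S$ is nonorientable, then $\uc(\xi_n)=0$.
\ee
The same holds with coefficients in any $\Z[H_2(M)]$-algebra.
\end{thm}

Genus zero does not occur, so for every orientable $S$ we have
\begin{equation}\label{eqn: main}
\uc(\xi_1)=(\Phi_{1,0}-\Phi_{0,1})\,\uc(\xi).
\end{equation}
If $S$ is a closed torus, then $\xi_{a,b}=\xi$, the representatives are
$e^{a[S]}\uc(\xi)$, and (1) is Theorem~\ref{thm: GH}. If
$\bdry S\neq\emptyset$, each formula is the image of an identity in a
handlebody neighborhood of $S$, where the invariants are ambiguous only by
signs. The terms on the right are in general linearly independent
(Section~\ref{subsection: independence}). We do not reprove
Theorem~\ref{thm: GH}, and we use it to find the coefficients in (1). The
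proofs of \eqref{eqn: main}, (2) and (3) are independent of it.

Now let $M$ be closed, and let $L$ be a Legendrian link transverse to a
cooriented pre-Lagrangian torus $T$. We choose the Legendrian segments near
$T$ to include those of $L$, so that $L$ is Legendrian for every $\xi_n$. Let
$L_{a,b}$ be obtained from $L$ by $a$ positive and $b$ negative
stabilizations at each point of $L\cap T$, with the strands oriented by the
coorientation of $T$. We write $\uc(L,\xi)$ for the invariant of the
complement of a standard neighborhood of $L$.

\begin{cor}\label{cor: links}
For suitable representatives,
$$\uc(L,\xi_n)=\sum_{a+b=n}(-1)^b\binom{n}{b}\,\uc(L_{a,b},\xi).$$
The same relation holds among the invariants of the closed manifolds obtained
by Legendrian surgery on these links.
\end{cor}

\begin{proof}
Near a point of $L\cap T$ there are coordinates in which $T=\{t=0\}$,
$\alpha=dx$, $L$ is the $t$-axis, and $\xi=\ker(\cos t\,dx-\sin t\,dy)$. The
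field $x\bdry_x+y\bdry_y$ is the Euler field of a standard neighborhood
$J^1L$, so it extends along $L$. Take $v$ to be its negative. Then $T$ meets
the exterior of $L$ in a surface with conical boundary, all $k$ equal $1$,
and $\xi_{a,b}$ is the exterior of $L_{a,b}$. Apply
Theorem~\ref{thm: main}(1), and then the gluing map of the surgery solid
tori.
\end{proof}

The formula of \cite[Theorem~1.3]{GV} is the case in which $M$ is $0$-surgery
on the right-handed trefoil and $L$ is a stabilization of the dual knot. When
the punctures of $T$ can be joined by tubes along $L$, the formula becomes
multiplicative again.

\begin{thm}\label{thm: tubes}
Suppose that each component of $L$ has algebraic intersection number zero
with $T$. Then
$$\uc(L,\xi_1)=(e^A-1)\cdot\uc(L_{1,0},\xi)$$
for a class $A\in H_2(M-L)$ which maps to $[T]\in H_2(M)$.
\end{thm}

\begin{cor}\label{cor: fill}
Let $L$ be as in Theorem~\ref{thm: tubes}, and let $n\geq1$.
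\be
\item The untwisted invariant $c(L,\xi_n;\Z)$ vanishes, and no contact
surgery on $L\subset(M,\xi_n)$ is strongly symplectically fillable.
\item If $T$ separates $M$, then no contact surgery on $L\subset(M,\xi_n)$ is
weakly symplectically fillable.
\ee
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm: tubes} to $\xi_{n-1}$ and glue in the solid tori. The
factor $e^A-1$ is zero with $\Z$-coefficients. If $T$ separates, then $A$ is
a sum of boundary tori and vanishes in the surgered manifold. Now use
Theorem~\ref{thm: fillable}.
\end{proof}

For torsion disjoint from $L$, this was known from \cite{GHV,GH,SV}. Here $L$
may cross the torsion layer any number of times.

Finally, one may ask whether \eqref{eqn: main} holds for surfaces which are
only transverse to $\xi$. For tori it can fail, no matter how many twists
have already been made (Section~\ref{section: transverse}). In every higher
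genus it eventually holds.

\begin{thm}\label{thm: transverse}
Let $S$ be an orientable surface of genus at least two, transverse to $\xi$
and with conical boundary, but not necessarily pre-Lagrangian. For all
sufficiently large $n$ and suitable representatives,
$$\uc(\xi_{n+1})=\uc((\xi_n)_{1,0})-\uc((\xi_n)_{0,1}).$$
\end{thm}

Our main tools are the gluing map and the bypass relation, which are recalled
in Section~\ref{section: preliminaries}. The idea of resolving three parallel
dividing curves by this relation goes back to \cite{HKM2,Mas,Mat1}. A
neighborhood of $S$ usually has no circle action. We therefore cut $S$ into
cylinders, resolve the twist over each cylinder, and show that only the terms
coming from coorientations of $S$ survive. This is done in
Section~\ref{section: proof}, after the construction of $\xi_{a,b}$ in
Section~\ref{section: surfaces}. In Section~\ref{section: determination} we
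determine the coefficients for repeated twists and prove
Theorem~\ref{thm: tubes}. Theorem~\ref{thm: transverse} is proved in
Section~\ref{section: transverse}.

\section{Preliminaries}\label{section: preliminaries}

\subsection{The contact invariant}
We follow the conventions of \cite{HKM1,GH} for the contact invariant, and
refer to \cite{H,EH} for convex surfaces and Legendrian knots. The invariant
is unchanged by isotopy relative to the boundary, vanishes for overtwisted
structures, and is natural under change of coefficients. We use two further
facts.

\begin{thm}[Gluing Map \cite{HKM2,GH}]\label{thm: gluing}
Let $X'\subset\operatorname{int}X$ be compact $3$-manifolds, and let $\zeta$
be a contact structure on $X-\operatorname{int}X'$ with convex boundary and
dividing sets $\Gamma$ on $\bdry X$ and $\Gamma'$ on $\bdry X'$. There is a
$\Z[H_2(X')]$-linear map
$$\underline{SFH}(-X',-\Gamma';\Z[H_2(X')])\to
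\underline{SFH}(-X,-\Gamma;\Z[H_2(X)])$$
which takes $\uc(\zeta')$ to $\uc(\zeta'\cup\zeta)$ for every contact
structure $\zeta'$ on $X'$ matching $\zeta$. If $X$ is closed, the target is
$\underline{\widehat{HF}}(-X;\Z[H_2(X)])$.
\end{thm}

\begin{thm}[Ozsv\'ath--Szab\'o \cite{OSz}; see also \cite{Gh,GH}]
\label{thm: fillable}
If $(Y,\zeta)$ has a weak filling with symplectic form $\omega$, then its
invariant with coefficients in $\Z[\R]$, twisted by $[\omega|_Y]$, is
non-torsion. If $(Y,\zeta)$ has a strong filling, then its untwisted
invariant is nonzero over $\Z$ and over $\Z/2$.
\end{thm}

Let $\xi_{\rm std}=\ker(\cos t\,dx-\sin t\,dy)$ on $T^3=\R^3/(2\pi\Z)^3$. Let
$H_2(T^3)$ act on $\Z[q,q^{-1}]$ so that the torus $\{t=0\}$ acts by $q$ and
the other two coordinate tori act trivially. Theorem~\ref{thm: fillable},
applied to $T^2\times D^2$, shows that the invariant $c_{\rm std}$ of
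$\xi_{\rm std}$ with these coefficients is non-torsion
\cite[Section~1.1]{GH}.

\subsection{Local relations}
Let $\zeta_0,\dots,\zeta_m$ be contact structures on an open $3$-manifold $U$
which agree outside a compact set. Consider compact submanifolds $X\subset U$
with convex boundary which contain this set in their interior. There are
arbitrarily large ones, since convexity is generic. We write
$$[\zeta_0]=[\zeta_1]+\dots+[\zeta_m]$$
if, for some such $X$, there are representatives with
$\uc(\zeta_0|_X)=\sum_{i\geq1}\uc(\zeta_i|_X)$. The sum may be empty, and
repeated terms may have different representatives.

By Theorem~\ref{thm: gluing}, the equality then holds for every larger $X$.
It also persists if all the $\zeta_i$ are modified or extended in the same
way outside $X$. Consequently we may change any term by a compactly supported
isotopy, delete an overtwisted term, or substitute one relation into another.

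\subsection{The bypass relation}
Let $B$ be a surface. A contact structure on $B\times\R$ or $B\times S^1$
which is invariant under translation in the last coordinate $y$ is the kernel
of a form $\mu+u\,dy$, where $\mu$ is a $1$-form and $u$ is a function on
$B$. The contact condition says that
\begin{equation}\label{eqn: contact}
u\,d\mu+\mu\wedge du
\end{equation}
is a positive area form. For fixed $u$ this condition is convex in $\mu$. The
{\em dividing set} is the curve $\{u=0\}\subset B$.

\begin{lemma}[Bypass Relation \cite{HKM2,Mas}]\label{lemma: bypass}
Let $\zeta_0,\zeta_1,\zeta_2$ be $S^1$-invariant contact structures on
$B\times S^1$ which differ only over a compact subset of the interior of a
disk $D\subset B$. Suppose that their dividing sets cross $\bdry D$
transversely in six points, and meet $D$ in the three different
configurations of three parallel arcs. Then
$[\zeta_0]=[\zeta_1]+[\zeta_2]$.
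\end{lemma}

\begin{proof}
We recall the argument over $\Z$. The torus $\bdry D\times S^1$ is convex
with six vertical dividing curves. By \cite[Section~7]{HKM2}, the invariants
$c_i$ of $\zeta_i$ on $D\times S^1$ lie in a summand $\Z^2$. For four
dividing curves, each of the two tight structures generates a summand $\Z$.
Joining the endpoints of an outermost arc of the $i$th configuration outside
$D$ thus gives a gluing map $f_i\colon\Z^2\to\Z$ with $f_i(c_i)=0$ and
$f_i(c_j)=\pm1$ for $j\neq i$. Hence $(f_1,f_2)$ is an isomorphism, and
$c_0=\pm c_1\pm c_2$.
\end{proof}

\section{Conical surfaces and stabilization}\label{section: surfaces}

In this section $S$ is transverse to $\xi$ and has conical boundary. Extend
$\xi$ invariantly to $\widehat M=M\cup(\bdry M\times[0,\infty))$, where
$v=\bdry_s$. Extend $S$ to $\widehat S$ in the same way, and extend $\alpha$
so that $\mathcal{L}_v\alpha=-\alpha$. The {\em ends} of $\widehat S$ are the
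half-cylinders attached to $\bdry S$, together with a small collar in $S$.
Put $I=(-\varepsilon,\varepsilon)$, where $\varepsilon>0$ is small.

We write the formulas for an oriented $S$. If $S$ is nonorientable, then $t$,
$y$ and $\beta$ below are defined up to a simultaneous change of sign, and
$\widehat S\times I$ stands for the twisted $I$-bundle.

\begin{lemma}\label{lemma: normal}
We have $\widehat S=\overline S-P$, where $\overline S$ is a closed surface
and $P$ is finite, and the end at $p\in P$ has a complex coordinate $z$
centered at $p$ with
$$x+iy=z^{k_p},\qquad\alpha=dx,\qquad v=-x\bdry_x-y\bdry_y.$$
Here $2k_p$ is the number of points of $\Gamma$ on the corresponding
component of $\bdry S$. Let $\beta$ be any $1$-form on $\widehat S$ with
$\alpha\wedge\beta>0$ which equals $dy$ on the ends. Then $\widehat S$ has a
neighborhood $U=\widehat S\times I$ on which
$$\xi=\ker(\cos t\,\alpha-\sin t\,\beta),$$
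and over whose ends $v=-x\bdry_x-y\bdry_y$.
\end{lemma}

\begin{proof}
On an end, put $x=-\alpha(v)$. Then $dx=\alpha$ and $v(x)=-x$, so
$x=e^{-s}f$ for a function $f$ on the circle. The zeros of $f$ are the points
of $\Gamma$, and they are simple because $\alpha\neq0$. Choose a $k_p$-fold
covering map $\vartheta$ from the circle to $\R/2\pi\Z$ such that
$f/\cos\vartheta$ is smooth and positive, and set
$x+iy=e^{-s}(f/\cos\vartheta)e^{i\vartheta}$. Changing the sign of
$\vartheta$ if necessary, we have $dx\wedge dy>0$. This defines $z$.

Choose a Legendrian line field transverse to $\widehat S$ which is
$v$-invariant over the ends. On the resulting tubular neighborhood, $\xi$ is
the kernel of a linear combination of $\alpha$ and $\beta$. By the contact
condition, the angle $t$ of this combination is a coordinate on the fibers.
The flow of $v$ preserves $\xi$ and scales $\alpha$ and $\beta$ equally, so
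it preserves $t$.
\end{proof}

If $S$ is orientable of genus $g$, the Poincar\'e--Hopf theorem gives
\begin{equation}\label{eqn: PH}
\sum_{p\in P}(k_p-1)=2g-2.
\end{equation}
Thus $g\geq1$, with equality exactly when every $k_p$ is $1$.

Let $\theta_n\colon I\to\R$ be odd, with $\theta_n'>0$ and
$\theta_n(t)=t+n\pi$ near $t=\varepsilon$. The structure $\xi_n$ is defined
on $U$ by the form
$$(-1)^n\bigl(\cos\theta_n(t)\,\alpha-\sin\theta_n(t)\,\beta\bigr)$$
and equals $\xi$ elsewhere. It is $v$-invariant over the ends, so $\bdry M$
remains convex. Two contact structures on $U$ which are tangent to the
fibers, agree near $t=\pm\varepsilon$, and rotate through the same angle
differ by a reparametrization of the fibers. Hence changing $\beta$, or
perturbing $\alpha$, over a compact set changes $\xi_n$ only by a compactly
supported isotopy.

We also write $\xi$ and $\xi_n$ for the structures on $\R^2\times I$ given by
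$\alpha=dx$ and $\beta=dy$. Let $D\subset\R^2$ be a small open disk around
$0$, and let $\ell=\{0\}\times I$, oriented by $t$. For $a+b=n$, let
$\ell_{a,b}\subset(D\times I,\xi)$ be the result of stabilizing $\ell$
positively $a$ times and negatively $b$ times. Stabilizations and Lutz twists
both lower the contact framing by one. By the Legendrian neighborhood
theorem, there is therefore a compactly supported diffeomorphism $\chi$ of
$D\times I$, isotopic to the identity, such that
\begin{equation}\label{eqn: chi}
\chi(\ell)=\ell_{a,b},\qquad \chi^*\xi=\xi_n\ \mbox{ near }\ell.
\end{equation}

If $S$ is cooriented, define $\xi_{a,b}$ near each $p\in P$ to be the
pullback of $\chi^*\xi$ under $(z,t)\mapsto(z^{k_p},t)$, and let it equal
$\xi$ on the rest of $\widehat M$. It agrees with $\xi$ on $M$ and with
$\xi_n$ outside a compact set. Its restriction to
$M\cup(\bdry M\times[0,R])\cong M$, for large $R$, is the structure described
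in the introduction. Reversing the coorientation of $S$ exchanges $a$ and
$b$.

\begin{lemma}\label{lemma: unique}
Up to compactly supported isotopy of $U$, the structure $\xi_{a,b}$ does not
depend on $D$, on $\chi$, or on the order and position of the stabilizations.
\end{lemma}

\begin{proof}
Let $\chi$ and $\chi'$ be two choices, both regarded on the larger of their
disks. Stabilization is well defined and stabilizations commute, so a
compactly supported contactomorphism $f$ takes $\chi(\ell)$ to $\chi'(\ell)$.
The germ of $h=\chi'^{-1}f\chi$ along $\ell$ preserves $\xi_n$ and is the
identity near the ends of $\ell$.

Such germs form a connected group. Indeed, conjugation by dilations of
$(x,y)$ deforms them to fiberwise linear contactomorphisms of $J^1\ell$,
which are determined by a diffeomorphism of $\ell$ and a positive function on
$\ell$. After correcting $f$, we may thus assume that $h$ is the identity
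near $\ell$. Then $h$ is a compactly supported diffeomorphism of the open
solid torus $(D-0)\times I$, and so is compactly isotopic to the identity. We
have $h^*\chi'^*\xi=\chi^*\xi$, and the isotopy lifts to the covers.
\end{proof}

The parametrization of the fibers used to define $\xi_n$ is also immaterial.
Let $h$ be a reparametrization which is the identity near $t=\pm\varepsilon$
and is independent of $z$ near each point of $P$. It is compactly isotopic to
one, $h'$, which is supported near $P\times I$. So $h^*\xi_{a,b}$ is isotopic
to the structure defined by $\chi h'$, and $\chi h'$ satisfies
\eqref{eqn: chi} for $h^*\xi_n$.

\section{Proof of Theorem~\ref{thm: main}}\label{section: proof}

Here we treat a single twist. Repeated twists are left to
Section~\ref{section: determination}.

\begin{prop}\label{prop: local}
Let $S$ be pre-Lagrangian with conical boundary. On $U$ we have
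$[\xi_1]=[\xi_{1,0}]+[\xi_{0,1}]$ if $S$ is orientable, and $[\xi_1]=0$ if it
is not.
\end{prop}

We first describe a stabilization in a translation invariant way. Regard
$\R^2\times I$ as $B\times\R_y$, where $B=\R_x\times I$. The dividing set of
$\xi$ is the line $\{t=0\}$. That of $\xi_1$ consists of three horizontal
lines, at heights $t_1<t_2<t_3$.

\begin{lemma}\label{lemma: zigzag}
There is an isotopy $\psi_\tau$, $\tau\in[0,1]$, of $\R^2\times I$ which
starts at the identity, commutes with translations in $y$, is supported over
a compact subset of $B$, and has the following properties.
\be
\item The arc $\psi_1(\ell)$ is a positive stabilization of $\ell$.
\item The structure $\zeta_+=\psi_1^*\xi$ equals $\xi_1$ near $\{x=0\}$.
\item The dividing set of $\zeta_+$ is one line. Traversed from $x=-\infty$
to $x=+\infty$, it crosses $\{x=0\}$ at the heights $t_3,t_2,t_1$, in this
order.
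\ee
\end{lemma}

\begin{proof}
Put $\eta=\tan t$, so that $\xi=\ker(dx-\eta\,dy)=\ker(dx'+y\,d\eta)$ with
$x'=x-\eta y$. Consider the Legendrian curve
$$(x,y,\eta)=\bigl(\tfrac25\sigma^5-2\sigma^3,\ \sigma^2,\
\sigma^3-3\sigma\bigr),\qquad\sigma\in\R.$$
Its front in the $(\eta,x')$-plane has slope $-\sigma^2$ and cusps at
$\sigma=\pm1$. Comparing the slopes of the three branches shows that the
front is an embedded downward zigzag.

The projection of the curve to the $(x,\eta)$-plane is also embedded. It is
immersed, it is a graph over $|\eta|>2$, and over $|\eta|<2$ its three
branches satisfy $x>\frac85$, $|x|<\frac85$ and $x<-\frac85$, respectively.
It crosses $\eta=0$ transversely three times, with decreasing values of $x$.
Modify the front over $|\eta|\geq3$, keeping it a graph there, so that $x'=0$
for $|\eta|\geq4$. Then shrink $x$ and $\eta$ by a common factor. We obtain a
positive stabilization $\ell_+\subset\R^2\times I$ of $\ell$ which projects
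to an embedded arc $\gamma\subset B$.

Choose a compactly supported isotopy of $B$ which carries $\{x=0\}$ to
$\gamma$, and carries the germs of the three lines $\{t=t_i\}$ at $x=0$ into
$\{t=0\}$. Lift it, and compose with a shear in $y$, to obtain an equivariant
map $\psi$ with $\psi(\ell)=\ell_+$. Near $\{x=0\}$, the structures
$\psi^*\xi$ and $\xi_1$ have the same dividing set and the same signs. They
are therefore defined by forms $\mu_0+u\,dy$ and $\mu_1+u\,dy$ with the same
$u$, which agree near $t=\pm\varepsilon$.

By \eqref{eqn: contact}, the linear interpolation $\lambda_\tau$ of these
forms is contact. Along $\{x=0\}$ we have $\lambda_\tau(\bdry_t)=0$ for all
$\tau$. The Gray vector field $V_\tau\in\ker\lambda_\tau$ thus satisfies
$d\lambda_\tau(V_\tau,\bdry_t)=0$ there, and is a multiple of $\bdry_t$. It
is also $y$-invariant. Cut it off away from $\{x=0\}$ and correct $\psi$ by
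its flow, which preserves $\ell$ and $\{x=0\}$. This achieves (2) and keeps
(1) and (3).
\end{proof}

The involution $(x,y,t)\mapsto(x,-y,-t)$ preserves $\xi$ and $\xi_1$. Let
$\zeta_-$ be the image of $\zeta_+$ under it. Its dividing line crosses
$\{x=0\}$ in the order $t_1,t_2,t_3$. Let $\zeta_{+-}$ equal $\zeta_+$ on
$\{x\leq0\}$ and $\zeta_-$ on $\{x\geq0\}$, and define $\zeta_{-+}$
similarly.

\begin{lemma}\label{lemma: seam}
The structures $\zeta_{+-}$ and $\zeta_{-+}$ are overtwisted.
\end{lemma}

\begin{proof}
This is an instance of Giroux's criterion. The dividing set of $\zeta_{+-}$
consists of a circle through $(0,t_1)$ and $(0,t_2)$, and a line through
$(0,t_3)$. For $\zeta_{-+}$, the roles of $t_1$ and $t_3$ are exchanged.

Write the contact form as $\mu+u\,dy$. On the region between the circle and
the line, $d(\mu/u)$ is $u^{-2}$ times the form \eqref{eqn: contact}, so it
has infinite area near each dividing curve. Consider the integral of $\mu/u$
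over embedded loops in this region which surround the circle. By Stokes'
theorem it tends to $-\infty$ as the loop approaches the circle, and to
$+\infty$ as part of the loop is pushed towards the line. Hence it vanishes
for some loop. This loop lifts to a Legendrian knot which bounds the graph of
a function over a disk. Along the knot, $\bdry_y$ is transverse to both the
graph and the contact planes. We have found a Legendrian unknot with $tb=0$.
\end{proof}

Dilations of $(x,y)$ preserve $\xi$, $\xi_1$ and $\ell$. Given $r>0$, we may
therefore arrange the following:
\begin{itemize}
\item[$(*)$] $\psi_\tau$ is supported in $\{|x|<r\}$ and moves $(x,y)$ by
less than $r$, and both $\zeta_{+-}$ and $\zeta_{-+}$ are overtwisted on
$\{|x|,|y|<r\}$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop: local}]
{\em Step 1: Cutting into cylinders.} Add to $\alpha$ a small closed form
which vanishes near $P$, so that its class in $H^1(\overline S,P;\R)$ becomes
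rational. Then $\alpha=dx$ for a map $x\colon\overline S\to\R/\nu\Z$ with
$x(P)=0$, where $\nu>0$. Let $G=x^{-1}(0)$. The set $G-P$ is a finite union
of open arcs and circles, which we call {\em edges}. On $\overline S-G$ the
map $x$ is a proper submersion onto $(0,\nu)$, so each component $C$ is a
cylinder foliated by closed leaves.

Extend the coordinate $y$ from the ends along each edge. This gives charts
$(x,y)$ near $G-P$ whose transition maps have the form
$(x,y)\mapsto(x,\pm y+{\rm const})$. Near each end of a cylinder $C$, the
form $dy$ is closed and nonzero on the leaves. We can therefore find
coordinates $(x,\phi)\in(0,\nu)\times S^1$ on $C$ and a positive function
$h(x)$, constant near $0$ and near $\nu$, such that $h(x)\,d\phi=\pm dy$ near
the ends of $C$. We take $\beta=\pm dy$ near $G$ and $\beta=\pm h(x)\,d\phi$
on $C$, with signs given by the local orientation. Now $\xi$ and $\xi_1$ are
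$S^1$-invariant over every cylinder. Choose $r$ much smaller than all these
charts, and arrange $(*)$.

\s\n{\em Step 2: Resolving one cylinder.} A coorientation $o$ of $C$ fixes
the signs of $t$ and $y$ over $C$. Define an $S^1$-invariant structure
$\zeta_o$ on $C\times I$ by using the half $\{x>0\}$ of $\zeta_+$ near $x=0$,
the half $\{x<0\}$ of $\zeta_+$ near $x=\nu$, and $\xi$ in between. In the
same coordinates, $\zeta_{-o}$ is built from $\zeta_-$. Both agree with
$\xi_1$ outside a compact subset of $C\times I$.

The three dividing sets lie in the rectangle $(0,\nu)\times I$. Let $l_i$ and
$r_i$ be the points of height $t_i$ on its left and right sides. By
Lemma~\ref{lemma: zigzag}(3), the dividing sets consist of the following
arcs:
$$\begin{array}{lccc}
\xi_1: & l_1r_1, & l_2r_2, & l_3r_3;\\
\zeta_o: & l_2l_3, & l_1r_3, & r_1r_2;\\
\zeta_{-o}: & l_1l_2, & l_3r_1, & r_2r_3.
\end{array}$$
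These are the three configurations of Lemma~\ref{lemma: bypass}. Hence
$[\xi_1]=[\zeta_o]+[\zeta_{-o}]$ on $C\times I$.

\s\n{\em Step 3: Summing over states.} A {\em state} $\mathbf o$ is a choice
of coorientation for every cylinder. It determines a contact structure
$\zeta_{\mathbf o}$ on $U$, which equals $\xi_1$ near $G\times I$. Applying
Step 2 to one cylinder after another gives
$$[\xi_1]=\sum_{\mathbf o}[\zeta_{\mathbf o}].$$
Suppose that the coorientations on the two sides of some edge disagree. In a
chart centered on that edge, $\zeta_{\mathbf o}$ is $\zeta_{+-}$ or
$\zeta_{-+}$, so it is overtwisted by $(*)$ and can be deleted. The remaining
states are exactly the coorientations of $\widehat S$. If $S$ is
nonorientable there are none, and $[\xi_1]=0$.

\s\n{\em Step 4: Identifying the remaining terms.} Let $\mathbf o$ be a
coorientation of $\widehat S$, and use it to fix the signs of $t$ and $y$
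everywhere. The transition maps along $G$ are now translations in $y$. The
structure $\zeta_{\mathbf o}$ is $\zeta_+$ along the edges, the pullback of
$\zeta_+$ near $P$, and $\xi$ elsewhere. We show that it is isotopic to
$\xi_{1,0}$.

Write $w=x+iy$ on $\R^2\times I$, and let $W_\tau$ be the $y$-invariant
vector field generating $\psi_\tau$. Multiply it by a function which is $1$
for $|w|\leq2r$ and $0$ for $|w|\geq3r$, and let $\chi_\tau$ be the flow of
the product. Then $\chi_\tau=\psi_\tau$ for $|w|<r$. Thus $\chi_1$ satisfies
\eqref{eqn: chi} for $(a,b)=(1,0)$, and we use it to define $\xi_{1,0}$.

The isotopy $\rho_\tau=\chi_\tau^{-1}\psi_\tau$ is generated by a vector
field which vanishes for $|w|<r$ and equals $W_\tau$ for $|w|>5r$. Lift this
field near each point of $P$, continue it by $W_\tau$ along the edges, and
extend by zero. The result is a compactly supported time-dependent vector
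field on $U$. Its time-one map pulls $\xi_{1,0}$ back to
$\zeta_{\mathbf o}$, because $\rho_1^*\chi_1^*\xi=\zeta_+$ near $P$ and
$\psi_1^*\xi=\zeta_+$ along the rest of $G$. The opposite coorientation gives
$\xi_{0,1}$, and the proposition follows.
\end{proof}

Extending the relation from $U$ to $\widehat M$ proves \eqref{eqn: main}.
Notice also that $S$ is pre-Lagrangian with conical boundary for $\xi_{n-1}$,
and that $\xi_n$ is a full Lutz twist of $\xi_{n-1}$ along $S$. This proves
Theorem~\ref{thm: main}(3).

\section{Determination of the coefficients}\label{section: determination}

\subsection{Repeated twists}
Let $S$ be an orientable pre-Lagrangian surface with nonempty conical
boundary.

\begin{lemma}\label{lemma: words}
On $U$, the class $[\xi_n]$ is a sum of $2^n$ terms, of which $\binom nb$ are
$[\xi_{n-b,b}]$.
\end{lemma}

\begin{proof}
Suppose that the relation for $\xi_{n-1}$ holds on a compact $X\subset U$. By
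Proposition~\ref{prop: local},
$$[\xi_n]=[(\xi_{n-1})_{1,0}]+[(\xi_{n-1})_{0,1}].$$
By Lemma~\ref{lemma: unique}, we may make these two stabilizations in tubes
which are disjoint from $X$. Each of them can then be applied to all terms of
the relation for $\xi_{n-1}$. If $\chi$ defines $\xi_{a,b}$ and $\chi'$
defines the new stabilization, the resulting term is defined by $\chi\chi'$.
Since $\chi\colon(D\times I,\xi_{n-1})\to(D\times I,\xi)$ is a
contactomorphism near $\ell$, the arc $\chi\chi'(\ell)$ is $\ell_{a+1,b}$ or
$\ell_{a,b+1}$. The lemma follows by induction.
\end{proof}

The next lemma accounts for the difference between genus one and higher
genus.

\begin{lemma}\label{lemma: mixed}
If $a,b\geq1$ and some $k_p\geq2$, then $\xi_{a,b}$ is overtwisted on $U$.
\end{lemma}

\begin{proof}
Let $V$ be the exterior of the Legendrian unknot with $tb=-3$ and $rot=0$ in
the standard $S^3$. This knot is a Legendrian great circle stabilized once
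with each sign. Removing a point of the great circle turns it into a
Legendrian line in the standard $\R^3$. By contact dilation, $V$ therefore
embeds in $(D\times I)-\ell_{a,b}$, with its core going to a meridian of
$\ell_{a,b}$. It is enough to show that the connected $k$-fold cover of $V$
is overtwisted for $k\geq2$.

Take a convex meridian disk of the solid torus $V$ whose Legendrian boundary
meets the dividing set of $\bdry V$ in six points. Since $rot=0$, its
dividing set consists of three parallel arcs. The torus $\bdry V$ has two
dividing curves, so following them once around $V$ rotates the six points by
two places.

In the universal cover of $V$, let $B_j$ be the ball between two lifts of the
disk which are $j$ periods apart, and let $B_0$ be an invariant neighborhood
of one lift. After edge rounding, the dividing set of $\bdry B_j$ is obtained
by gluing two diagrams of three parallel arcs with a relative rotation of
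$m\pm2j$ places, for a constant $m$. Such a gluing gives three circles for
exactly one residue of the rotation modulo $3$, and one circle for the other
two. The balls $B_0$ and $B_1$ are tight, so they account for the latter two
residues. Hence $\bdry B_2$ has three dividing circles, and $B_2$ is
overtwisted by Giroux's criterion. Its interior embeds in the $k$-fold cover
for every $k\geq2$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm: main}]
If $g\geq2$, then some $k_p\geq2$ by \eqref{eqn: PH}.
Lemmas~\ref{lemma: words} and~\ref{lemma: mixed} give
$[\xi_n]=[\xi_{n,0}]+[\xi_{0,n}]$, which is (2).

Let $g=1$. The closed case is Theorem~\ref{thm: GH}, whose proof in \cite{GH}
is local near the torus and so allows $M$ to have boundary. Assume that
$P\neq\emptyset$. Then $U$ is exhausted by handlebodies $X$, and $H_2(X)=0$,
so representatives on $X$ differ only by signs. Lemma~\ref{lemma: words}
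gives integers $m_b$ with
\begin{equation}\label{eqn: mb}
\uc(\xi_n|_X)=\sum_{b=0}^n m_b\,\uc(\xi_{n-b,b}|_X),\qquad
|m_b|\leq\binom nb.
\end{equation}

All $k_p$ equal $1$, so all these structures extend to $\overline S\times I$.
There $\xi_{a,b}$ is isotopic to $\xi$, and $\xi_n$ is the $n$-fold twist
along the closed pre-Lagrangian torus $\overline S$. A nowhere zero closed
$1$-form on a torus is linear in suitable coordinates. If $\varepsilon$ is
small, $(\overline S\times I,\xi)$ therefore embeds in $(T^3,\xi_{\rm std})$
as a neighborhood of a torus $\{t={\rm const}\}$. Apply the corresponding
gluing map to \eqref{eqn: mb}. By Theorem~\ref{thm: GH}, and since
$c_{\rm std}$ is non-torsion, we obtain
\begin{equation}\label{eqn: calibrate}
(q-1)^n=\sum_{b=0}^n\pm m_b\,q^{j_b}
\end{equation}
for some integers $j_b$. The absolute values of the coefficients on the left
add up to $2^n$. Hence $\sum|m_b|\geq2^n$, which forces $|m_b|=\binom nb$ for
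every $b$. After changing the signs of the representatives we have
$m_b=(-1)^b\binom nb$. Gluing $X$ into $\widehat M$ proves (1). The last
assertion of the theorem follows by change of coefficients.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: tubes}}
Let $N$ be a thin open regular neighborhood of the union of $T$ and the
components of $L$ which meet it. Then $H_2(N)=\Z[T]$. We can embed $(N,\xi)$
in $(T^3,\xi_{\rm std})$. To do so, embed a neighborhood of $T$ as above,
join the ends of the strands of $L$ in the prescribed pattern by disjoint
Legendrian arcs in its connected complement, and use the neighborhood theorem
for Legendrian arcs.

By Proposition~\ref{prop: local}, $[\xi_1]=[\xi_{1,0}]+[\xi_{0,1}]$ on $N-L$.
Suppose that a component $K$ of $L$ meets $T$ in $2m>0$ points. In both
$L_{1,0}$ and $L_{0,1}$, it is stabilized $m$ times with each sign. Near $K$,
the structures $\xi_{1,0}$ and $\xi_{0,1}$ differ only on a thickened torus,
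and there each is the layer between standard neighborhoods of $K$ and of this
stabilization. These layers are tight and minimally twisting, and they have
the same pair of distinct boundary slopes and the same relative Euler class.
By the classification of such structures \cite{Gi,H}, they are isotopic
relative to the boundary.

The two terms on the right thus have the same invariant up to a unit. For a
large compact $X\subset N-L$ and some $A\in H_2(X)$, we get
$$\uc(\xi_1|_X)=(e^A\pm1)\cdot\uc(\xi_{1,0}|_X).$$
Let $j[T]$ be the image of $A$ in $H_2(N)$. Glue $X$ into $T^3$, filling $L$
back in. By Theorem~\ref{thm: GH}, and since $c_{\rm std}$ is non-torsion,
$q^j\pm1$ equals $q-1$ up to a unit. So the sign is negative and $j=\pm1$. As
$e^{-A}-1$ is a unit times $e^A-1$, we may take $j=1$. Gluing $X$ into $M-L$
finishes the proof. \qed

\subsection{Independence of the terms}\label{subsection: independence}
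The polynomial $(q-1)^n$ has $n+1$ monomials, so the exponents $j_b$ in
\eqref{eqn: calibrate} are distinct. The $n+1$ classes on the right of
\eqref{eqn: mb} are therefore always linearly independent. For higher genus
we give examples.

Let $\overline S\to T^2$ be a connected cover of genus $g\geq2$, branched
only over $0$. Such covers exist for every $g$. Let $(M,\xi)$ be the
corresponding cover of the exterior of $L=\{x=y=0\}$ in
$(T^3,\xi_{\rm std})$, and let $S$ be the preimage of $\{t=0\}$.

\begin{prop}
In these examples, $\uc(\xi_{n,0})$ and $\uc(\xi_{0,n})$ are linearly
independent over $\Z$ for all $n\geq1$ and all representatives. In
particular, $\uc(\xi_n)\neq0$.
\end{prop}

\begin{proof}
One of the two transverse push-offs $K$ of $L$ is unchanged by positive
stabilization \cite{EH}. Hence $(M,\xi_{n,0})$ embeds in the contact branched
cover $\overline S\times S^1$ of $T^3$ along $K$. The knot $K$ is the helix
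$(x,y)=\delta(\sin t,\cos t)$ for a small $\delta\neq0$. After translating
each torus $\{t={\rm const}\}$, it becomes $\{0\}\times S^1$, and the contact
form becomes $\cos t\,dx-\sin t\,dy+\delta\,dt$. The branched cover is thus
transverse to the circles $\{{\rm pt}\}\times S^1$, and is weakly filled by
$\overline S\times D^2$. By Theorems~\ref{thm: gluing}
and~\ref{thm: fillable}, $\uc(\xi_{n,0})$ has infinite order. The same
argument applies to $\uc(\xi_{0,n})$.

One more positive stabilization sends $\uc(\xi_{n,0})$ to $\uc(\xi_{n+1,0})$,
and kills $\uc(\xi_{0,n})$ by Lemma~\ref{lemma: mixed}. This proves
independence.
\end{proof}

\section{Transverse surfaces}\label{section: transverse}

We begin with two examples which show that the hypotheses of
Theorem~\ref{thm: main} cannot simply be omitted.

\s\n{\bf Example.} For $m\geq1$, consider the form
$\cos\theta\,dx-\sin\theta\,dy$ on $T^3$, where $\theta=x+mt$. The torus
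$\{t=0\}$ is transverse to its kernel, and a full Lutz twist along this torus
replaces $m$ by $m+1$. The class $d\theta$ is primitive. We can thus deform
$(dx,dy)$, through pairs of constant forms independent of $d\theta$, to a
pair which completes $d\theta$ to an integral basis. By Gray's theorem, all
these structures are isomorphic to the Stein fillable $\xi_{\rm std}$. Their
untwisted invariants are nonzero modulo $2$, whereas the right side of
\eqref{eqn: main} would be zero.

\s\n{\bf Example.} Let $M=D^2\times S^1$ with
$\xi=\ker(\cos t\,dx-\sin t\,dy)$. The disk $\{t=0\}$ is pre-Lagrangian, but
$\mathcal{L}_v\alpha=+\alpha$. The twisted structure is again a standard
neighborhood of a Legendrian knot, so its invariant is nonzero. Any structure
obtained from $\xi$ by attaching a collar with the new dividing set is
overtwisted, because its core has greater twisting than that dividing set
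allows. So there is no formula in terms of collars.

\s To prove Theorem~\ref{thm: transverse}, we find a pre-Lagrangian copy of
$S$ inside a long twisting layer. A nowhere zero $1$-form on an oriented
surface determines a framing up to homotopy. For $\alpha$, the rotation
number of the boundary component at $p$ is $-k_p$. If all $k_p$ are odd, the
framing has the Arf invariant
$$\sum_{i=1}^g(\operatorname{rot}\gamma_i+1)(\operatorname{rot}\gamma_i'+1)
\in\Z/2,$$
where $\gamma_i,\gamma_i'$ is a standard system of curves on the handles.
Kawazumi~\cite{Ka} proved that, for $g\geq2$, two homotopy classes of
framings are related by a diffeomorphism fixing the boundary if and only if
they have the same boundary rotation numbers and, when it is defined, the
same Arf invariant.

\begin{lemma}\label{lemma: closed}
Let $S$ be as in Theorem~\ref{thm: transverse}. Then $\alpha$ is homotopic,
through nowhere zero forms on $\widehat S$, to a closed form $\alpha'$ which
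equals $\alpha$ near $P$.
\end{lemma}

\begin{proof}
By Kawazumi's theorem, it is enough to find a closed $1$-form on a closed
surface of genus $g$ which equals $\operatorname{Re}d(z^{k_p})$ near marked
points indexed by $P$, vanishes nowhere else, and has the prescribed Arf
invariant. Points with $k_p=1$ can be added freely.

By \cite{KZ}, holomorphic $1$-forms exist with any orders of zeros adding up
to $2g-2$. When all orders are even, both Arf invariants occur if $g\geq3$,
and the invariant $1$ occurs if $g=2$. In view of \eqref{eqn: PH}, their real
parts cover every case except that of genus two, one double zero, and Arf
invariant $0$.

For this case consider, on $\mathbb{C}-0$, the function
$$f=\operatorname{Re}(z-z^{-1})+2\log|z|,\qquad
df=\operatorname{Re}\frac{(z+1)^2}{z^2}\,dz.$$
The only zero of $df$ is the double zero at $-1$. Cut off
$f-\operatorname{Re}z$ over $R\leq|z|\leq2R$. The error in the differential
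is $O(\log R/R)$, so no zeros are created when $R$ is large. Do the same near
$0$ in the coordinate $-1/z$. Each end is now a neighborhood of infinity in
the plane with the form $dx$. Truncate each by a large square and identify
opposite sides. We obtain a closed form on a surface of genus two. The sides
of the squares give a standard system of curves with rotation numbers zero,
so the Arf invariant is $1+1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: transverse}]
The form $\alpha'$ of Lemma~\ref{lemma: closed} is a positive multiple of
$\cos\vartheta\,\alpha-\sin\vartheta\,\beta$ for a real-valued function
$\vartheta$ on $\widehat S$. This function is constant near each point of
$P$, and hence bounded. If $n\pi>\max|\vartheta|$, the equation
$\theta_n(t)=\vartheta$ defines a section $\widehat S'$ of $U$. Its
characteristic foliation for $\xi_n$ is $\ker\alpha'$, and it is tangent to
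$v$ near $P$. After enlarging $M$ by an invariant collar, it is therefore a
pre-Lagrangian surface with conical boundary in $(M,\xi_n)$.

A full Lutz twist along $\widehat S'$ gives $\xi_{n+1}$, up to a
reparametrization of the fibers which is independent of $z$ near $P$. The
stabilizations associated with $\widehat S'$ and with $\widehat S$ are made
on the same arcs $\ell$, at different heights. By Lemma~\ref{lemma: unique}
and the paragraph following it, they agree up to isotopy. The theorem now
follows from Proposition~\ref{prop: local}, applied to $\widehat S'$.
\end{proof}

The bound on $n$ in this proof depends on the characteristic foliation of
$S$. We have not determined the smallest $n$ for which the formula holds.

\begin{thebibliography}{HKM2}

\bibitem[CM]{CM} A.~Cavallo and I.~Matkovi\v{c}, {\em Heegaard Floer homology
and maximal twisting numbers}, arXiv:2604.28162.

\bibitem[CGH]{CGH} V.~Colin, E.~Giroux and K.~Honda, {\em Finitude
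homotopique et isotopique des structures de contact tendues}, Publ. Math.
IH\'ES {\bf 109} (2009), 245--293.

\bibitem[EH]{EH} J.~Etnyre and K.~Honda, {\em Knots and contact geometry I},
J. Symplectic Geom. {\bf 1} (2001), 63--120.

\bibitem[Gh]{Gh} P.~Ghiggini, {\em Ozsv\'ath--Szab\'o invariants and
fillability of contact structures}, Math. Z. {\bf 253} (2006), 159--175.

\bibitem[GH]{GH} P.~Ghiggini and K.~Honda, {\em Giroux torsion and twisted
coefficients}, arXiv:0804.1568.

\bibitem[GHV]{GHV} P.~Ghiggini, K.~Honda and J.~Van Horn-Morris, {\em The
vanishing of the contact invariant in the presence of torsion},
arXiv:0706.1602.

\bibitem[GV]{GV} P.~Ghiggini and J.~Van Horn-Morris, {\em Tight contact
structures on the Brieskorn spheres $-\Sigma(2,3,6n-1)$ and contact
invariants}, J. Reine Angew. Math. {\bf 718} (2016), 1--24.

\bibitem[Gi]{Gi} E.~Giroux, {\em Structures de contact en dimension trois et
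bifurcations des feuilletages de surfaces}, Invent. Math. {\bf 141} (2000),
615--689.

\bibitem[H]{H} K.~Honda, {\em On the classification of tight contact
structures I}, Geom. Topol. {\bf 4} (2000), 309--368.

\bibitem[HKM1]{HKM1} K.~Honda, W.~Kazez and G.~Mati\'c, {\em The contact
invariant in sutured Floer homology}, Invent. Math. {\bf 176} (2009),
637--676.

\bibitem[HKM2]{HKM2} K.~Honda, W.~Kazez and G.~Mati\'c, {\em Contact
structures, sutured Floer homology and TQFT}, arXiv:0807.2431.

\bibitem[Ka]{Ka} N.~Kawazumi, {\em The mapping class group orbits in the
framings of compact surfaces}, Q. J. Math. {\bf 69} (2018); arXiv:1703.02258.

\bibitem[KZ]{KZ} M.~Kontsevich and A.~Zorich, {\em Connected components of
the moduli spaces of Abelian differentials with prescribed singularities},
Invent. Math. {\bf 153} (2003), 631--678.

\bibitem[Mas]{Mas} P.~Massot, {\em Infinitely many universally tight torsion
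free contact structures with vanishing Ozsv\'ath--Szab\'o contact
invariants}, Math. Ann. {\bf 353} (2012), 1351--1376.

\bibitem[Mat1]{Mat1} D.~Mathews, {\em Sutured TQFT, torsion, and tori},
arXiv:1102.3450.

\bibitem[Mat2]{Mat2} D.~Mathews, {\em Twisty itsy bitsy topological field
theory}, arXiv:1401.6263.

\bibitem[MV]{MV} H.~Min and K.~Varvarezos, {\em Bordered contact invariants
and half Giroux torsion}, arXiv:2506.14050.

\bibitem[OSz]{OSz} P.~Ozsv\'ath and Z.~Szab\'o, {\em Holomorphic disks and
genus bounds}, Geom. Topol. {\bf 8} (2004), 311--334.

\bibitem[SV]{SV} A.~Stipsicz and V.~V\'ertesi, {\em On invariants for
Legendrian knots}, Pacific J. Math. {\bf 239} (2009), 157--177.

\end{thebibliography}

\end{document}
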